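# Random subgroups of Thompson's groups: perpetual subgroups, the solvable spectrum, and generic freeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study subgroups generated by $k$ random tree diagrams, in the models of Cleary, Elder, Rechnitzer and Taback. A given subgroup of Thompson's group $F$ is generated with positive probability if and only if it is $k$-generated and contains a natural copy of $F$. In the max model, a solvable subgroup of $F$ occurs up to isomorphism with positive probability if and only if it is $k$-generated with abelianization $\mathbb Z^k$. This proves a conjecture of those authors. In the max model for $T$ and $V$, the free group of rank $k$ occurs with probability tending to $1$.

## 1. Introduction

The *size* $|f|$ of $f\in F$ is the number of carets in either tree of its reduced diagram. Following [CERT], choose $(f_1,\dots,f_k)$ uniformly among tuples with $\sum|f_i|=n$ (the *sum model*) or with $\max|f_i|=n$ (the *max model*). We fix $k\ge1$ and let $n\to\infty$. As in [G], an event has *positive density* if the lower limit of its probability is positive.

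We use ordered tuples. Passing to unordered tuples changes probabilities by a factor of at most $k!$, which affects none of our theorems.

A group $G$ is *$k$-visible* if the event $\langle f_1,\dots,f_k\rangle\cong G$ has positive density. It is *persistent* if it is $k$-visible for all large $k$. A subgroup $H\le F$ is *perpetual* if the event $\langle f_1,\dots,f_k\rangle=H$ has positive density for all large $k$.

A *standard interval* is an interval $J=[a2^{-s},(a+1)2^{-s}]\subseteq[0,1]$ with $a,s$ integers. The group $F_J$ of elements of $F$ supported in $J$ is a *natural copy* of $F$. We write $d(H)$ for the least number of generators of $H$.

### Previous results

* Cleary, Elder, Rechnitzer and Taback [CERT] proved that in the sum model every nontrivial $G\le F$ with $d(G)\le k$ is $k$-visible. In the max model they proved that $F$ is persistent, that $\mathbb Z^k$ and various direct and wreath products are $k$-visible, and that $\mathbb Z$ is not $k$-visible for $k\ge2$. They conjectured that $\mathbb Z^m$ is not $k$-visible for $k>m$. They also asked for the density of free subgroups in $T$ and $V$, and whether these groups have a generic type of subgroup.
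* Golan Polak [G] proved that, in both models, $k\ge 2$ random elements generate $F$ itself with positive density. She proved the same for every $H$ containing a natural copy of $F$, provided $k\ge d(H)+2$. In the other direction she showed that abelian subgroups are not perpetual.
* Cleary and Fossas Tenas [CF] proved that free groups have positive density in $T$ and $V$, with lower bound $2^{-24}$ for $k=2$. They sample $k$ diagrams of size $n$, not necessarily reduced.

### New results

**Theorem A.** *Let $H\le F$. In either model, the event $\langle f_1,\dots,f_k\rangle=H$ has positive density if and only if $H$ contains a natural copy of $F$ and $k\ge d(H)$. Otherwise its probability is at most $Ce^{-cn}$, where $C,c>0$ depend only on $k$.*

This replaces $d(H)+2$ in [G] by the optimal $d(H)$, and proves the converse. In particular, the perpetual subgroups are exactly the finitely generated subgroups containing a natural copy of $F$.

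**Theorem B.** *In the max model:*

1. *Every $k$-generated $G\le F$ with $G_{\rm ab}\cong\mathbb Z^k$ is $k$-visible.*
2. *For every $\delta$, the probability that $\langle f_1,\dots,f_k\rangle$ is solvable of derived length at most $\delta$ and has abelianization other than $\mathbb Z^k$ tends to $0$.*

*Hence a solvable $G\le F$ is $k$-visible if and only if $d(G)=k$ and $G_{\rm ab}\cong\mathbb Z^k$. Otherwise its isomorphism class has density $0$.*

Thus $\mathbb Z^m$ is $k$-visible only for $k=m$, as conjectured in [CERT]. More generally, a solvable group is $k$-visible for at most one $k$, so none is persistent in the max model.

**Theorem C.** *Let $f_1,\dots,f_k$ be independent random elements of $T$, or of $V$. Suppose $f_i$ is uniform among reduced diagrams of size $n_i$, or among all diagrams of size $n_i$. As $\min n_i\to\infty$, the probability that they freely generate a free group tends to $1$. In particular, the free group of rank $k$ has density $1$ both in the max model and in the model of [CF].*

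We do not determine all visible isomorphism types for $F$ in the max model. Theorems A and B(1) give two sources of visible groups, and we leave open whether some nonsolvable visible group comes from neither. We also do not prove that the positive lower limits above are limits.

## 2. Preliminaries

Functions are composed from right to left. Vertices of rooted binary trees are named by binary words. For $p\in F$ and a standard interval $J$, let $p_J\in F_J$ be the affine copy of $p$ on $J$.

We use the following standard facts [CFP].

* $F$ is generated by $x_0:(00,01,1)\mapsto(0,10,11)$ and $x_1:(0,100,101,11)\mapsto(0,10,110,111)$.
* $F$ is transitive on increasing tuples of dyadic points of $(0,1)$ of any given length.
* The derived subgroup $F'$ consists of the elements that are the identity near $0$ and $1$. It is nonabelian and simple, and lies in every nontrivial normal subgroup of $F$.

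We also use that $F$ satisfies no nontrivial law [BS, A].

Let $F(n)$ be the set of elements of size $n$, and let $r_n=|F(n)|$. By [CERT, Proposition 4],
$$r_n\sim \kappa\mu^n n^{-3},\qquad \mu=8+4\sqrt3,\quad \kappa>0. \tag{1}$$
So the number of tuples is of order $r_n$ in the sum model and of order $r_n^k$ in the max model. In the max model, $\min|f_i|\to\infty$ in probability. In both models the $f_i$ are independent and uniform once their sizes are given.

To *insert* $p$ at a leaf of a diagram means to attach the two trees of the reduced diagram of $p$ to that leaf and to its partner. The first lemma is the counting method of [CERT] and [G].

**Lemma 1.** *Let $g_1,\dots,g_k\in F$ and let $J_1,\dots,J_k$ be standard intervals. The set of tuples $(g_1q_1,\dots,g_kq_k)$ with $q_i\in F_{J_i}$ has positive density in both models.*

*Proof.* Shrink $J_i$ so that it lies in the interval of a domain leaf of the reduced diagram of $g_i$. (For the identity use the diagram without carets.) Expand along the path to $J_i$, obtaining a diagram with $c_i$ carets in which $J_i$ is a leaf. Any cancellable pair of carets contains this leaf. Inserting $p$ there, with $|p|\ge2$, therefore gives a reduced diagram, so $|g_ip_{J_i}|=c_i+|p|$.

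In the max model we obtain $\prod_i r_{n-c_i}$ tuples. In the sum model, fixing all entries but the first, we obtain $r_{n-c}$ tuples for a constant $c$. Now apply (1). ∎

Let $m\ge2$. An *$m$-slot* of a reduced diagram is a pair of vertices, one in each tree, whose subtrees have $m$ carets each and the same set of leaf numbers. These two subtrees form an element of $F(m)$, the *content* of the slot.

Distinct $m$-slots have disjoint sets of leaves. Replacing their contents by arbitrary elements of $F(m)$ preserves reducedness, the size, and the set of $m$-slots. Hence $F(n)$ is partitioned into *$m$-cubes*
$$\{\,g\,(p_1)_{J_1}\cdots(p_N)_{J_N}: p_1,\dots,p_N\in F(m)\,\}.$$
Here the *dimension* $N$ is the number of slots, the $J_j$ have disjoint interiors, and $g$ is obtained by deleting the contents.

The next lemma is a pattern theorem in the spirit of Kesten [K].

**Lemma 2.** *For each $m\ge2$ there is $\varepsilon>0$ such that an exponentially small proportion of $F(n)$ has at most $\varepsilon n$ $m$-slots.*

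*Proof.* Put $\varepsilon=\mu^{-m}/8$ and $t=\lfloor\varepsilon n\rfloor$. Let $B\subseteq F(n)$ be the set of elements with at most $t$ slots. Given $f\in B$, insert a fixed element of $F(m)$ at $t$ of its $n+1$ leaves. The result is reduced and has size $n+tm$.

A vertex strictly above an inserted subtree has more than $m$ carets below it. So every $m$-slot of the result is old or inserted, and there are at most $2t$ of them. Specifying which were inserted recovers $f$ and the chosen leaves. Thus
$$|B|\binom{n+1}{t}\le4^t r_{n+tm}\le C(4\mu^m)^t r_n .$$
Since $\binom{n+1}t\ge\varepsilon^{-t}$, we get $|B|\le C2^{-t}r_n$. ∎

## 3. Subgroups without a natural copy of $F$

**Proposition 3.** *There are absolute constants $C,c>0$ such that $|H\cap F(n)|\le Ce^{-cn}r_n$ whenever $H\le F$ contains no natural copy of $F$.*

*Proof.* First, $F(3)$ lies in no left coset of a proper subgroup of $F$. To see this, let $u_1,u_2,u_3$ have range leaves $(000,001,01,1)$ and respective domain leaves
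$$(00,010,011,1),\qquad(0,100,101,11),\qquad(0,10,110,111).$$
These diagrams are reduced, and $u_2^{-1}u_1=x_0$ and $u_3^{-1}u_2=x_1$.

Fix a $3$-cube of dimension $N$, and identify $\prod_jF_{J_j}$ with $F^N$. Put $K=H\cap F^N$. The set $E=\{p\in F^N:gp\in H\}$ is empty or a left coset of $K$.

Let $K_j^+\le F$ be the $j$th projection of the group of elements of $K$ that are trivial in all coordinates before $j$. Define $K_j^-$ in the same way using the coordinates after $j$. The commutator of an element of the first kind with one of the second kind is supported in coordinate $j$. So $K_j^+=K_j^-=F$ would give $F_{J_j}'\le H$. This is impossible, since $F_{J_j}'$ contains a natural copy of $F$.

Reversing the order of coordinates if necessary, we may therefore assume that $K_j^+\ne F$ for at least $N/2$ indices $j$. Among elements of $E$ with given $p_1,\dots,p_{j-1}$, the coordinate $p_j$ lies in one left coset of $K_j^+$. When $K_j^+\neq F$, this excludes at least one element of $F(3)$. Hence at most a proportion $(1-1/r_3)^{N/2}$ of the cube lies in $H$. Lemma 2 completes the proof. ∎

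## 4. Robust generating tuples

Golan Polak [G] constructed explicit tuples that still generate the same group after arbitrary insertions. We show that such tuples exist with no extra generators.

**Proposition 4.** *Suppose $H=\langle h_1,\dots,h_k\rangle\le F$ contains $F_I$ for a standard interval $I$. Then there are $g_1,\dots,g_k\in H$ and standard intervals $J_1,\dots,J_k$ such that*
$$\langle g_1q_1,\dots,g_kq_k\rangle=H\qquad\text{for all }q_i\in F_{J_i}.$$

*Proof.* Let $\Phi$ be the free group on $a_1,\dots,a_k$, let $\pi:\Phi\to H$ send $a_i$ to $h_i$, and let $R=\ker\pi$. Since $H$ contains $\mathbb Z^2$, we can fix $r\in R\setminus\{1\}$.

Choose an irrational $z\in I$. Its orbit $\Omega=Hz$ is infinite. Let $\Gamma$ be the Schreier graph on $\Omega$, with an $a_i$-edge from $y$ to $h_iy$ for each $y$ and $i$.

A *labelling* $\ell$ assigns elements of $F$ to the edges, all but finitely many trivial. A reversed edge has the inverse label. Let $\ell(w,y)$ be the product of the labels on the path from $y$ that reads $w$ from right to left, so that
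$$\ell(vw,y)=\ell(v,\pi(w)y)\,\ell(w,y).$$
Then $w\mapsto\ell(w,\cdot)$ is a homomorphism $R\to\bigoplus_\Omega F$. For $w\in R$ and $s\in\Phi$ we have
$$\ell(sws^{-1},\pi(s)y)=\ell(s,y)\,\ell(w,y)\,\ell(s,y)^{-1}.\tag{2}$$

**Step 1: isolating one vertex.** The stabilizer $\Sigma\le\Phi$ of $z$ is the fundamental group of $\Gamma$. It has a free basis indexed by the edges outside a spanning tree. This basis is infinite, because $r$ reads a nontrivial reduced closed path at every vertex of the infinite, locally finite graph $\Gamma$.

Since $F$ satisfies no law, we can send the basis elements occurring in $r$ to elements of $F$ so that $r$ has nontrivial image. Send two other basis elements to $x_0,x_1$, and the rest to $1$. This defines a surjection $\rho:\Sigma\to F$ with $\rho(r)\ne1$. Use these values as labels, and label the tree edges trivially. The resulting labelling satisfies $\ell(s,z)=\rho(s)$ for $s\in\Sigma$.

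Put
$$R_-=\{w\in R:\ell(w,y)=1\text{ for }y>z\},\qquad R_+=\{w\in R:\ell(w,y)=1\text{ for }y<z\}.$$
Since $H$ preserves the order of $\Omega$, equation (2) shows that $\Sigma$ normalizes both groups. The support of $\ell(r,\cdot)$ is finite and nonempty. Conjugating $r$ to move the largest or smallest point of this support to $z$ shows that $\rho(R_\pm)\ne1$. Hence $\rho(R_\pm)\supseteq F'$.

It follows that $\rho([R_-,R_+])\supseteq F'$, while $\ell(w,y)=1$ for all $w\in[R_-,R_+]$ and $y\ne z$. Let $E=F_{[1/4,1/2]}\le F'$. Choose $w_0,w_1\in[R_-,R_+]$ whose images under $\rho$ generate $E$. Choose also $s_0,s_1\in\Sigma$ with $\rho(s_j)=x_j$. Let $L$ bound the lengths of these four words.

**Step 2: adding arbitrary labels.** Let $Y_0$ consist of $z$ and the endpoints of the nontrivially labelled edges. Choose vertices $y_1,\dots,y_k$ at distance more than $2L+2$ from $Y_0$ and from one another. For $p=(p_1,\dots,p_k)\in F^k$, obtain $\ell_p$ from $\ell$ by giving the $a_i$-edge leaving $y_i$ the label $p_i$. Then
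$$\ell_p(w_j,z)=\rho(w_j),\qquad \ell_p(s_j,z)=x_j,\qquad [\ell_p(w_0,y),\ell_p(w_1,y)]=1\quad(y\ne z).\tag{3}$$
For the last assertion, if $y$ is within distance $L$ of some $y_i$, both entries are powers of $p_i$. Otherwise both are trivial.

**Step 3: realizing the labels in $H$.** Put $Y=Y_0\cup\{y_1,\dots,y_k\}$. For $y\in Y$ choose a word $t_y$ with $\pi(t_y)z=y$. Let $M\ge L$ bound the lengths of these words.

Near $z$, an element of $H$ has the form $x\mapsto2^ax+b$ with $b$ dyadic. As $z$ is irrational, this affine map is determined by the image $y$ of $z$. Call it $\lambda_y$. Choose a standard interval $J\ni z$ in the interior of $I$, and put $J_y=\lambda_y(J)$. If $J$ is small enough, then for the finitely many vertices within distance $2M$ of $Y$:

* the $J_y$ are pairwise disjoint standard intervals;
* $h_i$ maps $J_y$ affinely onto $J_{h_iy}$ whenever $y$ and $h_iy$ are both among these vertices.

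None of these choices depends on $p$. For $y\in Y$ we have $F_{J_y}=\pi(t_y)F_J\pi(t_y)^{-1}\le H$. Define
$$f_i=h_i\prod_{y\in Y}\big(\ell_p(a_i,y)\big)_{J_y}\in H.\tag{4}$$
Then $f_i=g_i\,(p_i)_{J_{y_i}}$ with $g_i\in H$ independent of $p$. It remains to show that $H^*=\langle f_1,\dots,f_k\rangle$ equals $H$.

Let $w$ have length at most $M$, and let $w(f)$ be its value at $f_1,\dots,f_k$. If $y$ is within distance $M$ of $Y$, then $w(f)$ maps $J_y$ onto $J_{\pi(w)y}$, acting in affine coordinates as $\ell_p(w,y)$. At a point outside all these intervals, $w(f)$ agrees with $\pi(w)$, because the trajectory of that point meets no $J_y$ with $y\in Y$.

In particular $w_j(f)=\prod_y(\ell_p(w_j,y))_{J_y}$. By (3), the derived subgroup of $\langle w_0(f),w_1(f)\rangle$ is the copy of $E'$ in $F_J$. The elements $s_0(f),s_1(f)$ preserve $J$ and act on it as $x_0,x_1$. The normal closure of $E'$ in $F$ is $F'$, so $F_J'\le H^*$. Conjugating by $t_y(f)$ gives
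$$F_{J_y}'\le H^*\qquad(y\in Y).\tag{5}$$

**Step 4: the endpoints.** Call an open interval $U\subseteq(0,1)$ *full* if $H^*$ contains every element of $F$ supported in a compact subset of $U$.

The union of two intersecting full intervals is full. Indeed, suppose they are $(a,b)$ and $(c,d)$ with $a<c<b<d$. Any element compactly supported in $(a,d)$ can be conjugated to one compactly supported in $(a,b)$ by an element compactly supported in $(c,d)$.

Let $O$ be the union of all full intervals. It is $H^*$-invariant, and by (5) it contains $W=\bigcup_{y\in Y}\operatorname{int}J_y$.

Let $x$ be an endpoint of some $J_y$ with $y\in Y$. An element of $\pi(t_y)F_I\pi(t_y)^{-1}\le H$ moves $x$ into $W$. Write it as a word in the $h_i^{\pm1}$, and follow the trajectory of $x$ until it first enters $W$. By (4), the trajectory under the corresponding letters $f_i^{\pm1}$ is the same before that step, and it also enters $W$ at that step. Hence $x\in O$.

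Thus $J_y\subset O$, and by compactness $J_y$ lies in a single full interval. So $F_{J_y}\le H^*$ for all $y\in Y$. Now (4) gives $h_i\in H^*$ for every $i$. ∎

**Proof of Theorem A.** Sufficiency follows from Proposition 4 and Lemma 1. If $k<d(H)$, the probability is zero. If $H$ contains no natural copy of $F$, condition on the sizes of the $f_i$. One of them is at least $n/k$, and Proposition 3 applies to that entry. ∎

## 5. The solvable spectrum

**Proof of Theorem B(1).** We extend the construction of [CERT, Proposition 23] to $k$ generators. Let $h_1,\dots,h_k$ generate $G$. Their images form a basis of $G_{\rm ab}$. Choose disjoint standard intervals $J_1,\dots,J_k\subset[1/2,1]$.

Any elements $q_i\in F_{J_i}$ commute, so $h_i\mapsto q_i$ extends to a homomorphism on $G$. The elements $(h_i)_{[0,1/2]}\,q_i$ generate a copy of its graph, which is isomorphic to $G$. Apply Lemma 1. ∎

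For part (2) we induct on derived length, in a larger class of groups. For a compact interval $I\subseteq[0,1]$, let $\mathrm{PL}(I)$ be the group of increasing piecewise linear homeomorphisms of $I$ with finitely many breakpoints and slopes in $2^{\mathbb Z}$. Breakpoints and endpoints need not be dyadic.

The following lemma belongs to the known structure theory of solvable piecewise linear groups (compare [B]). We include a proof.

**Lemma 5.** *Let $G\le\mathrm{PL}(I)$ be solvable, and let $(a,b)$ be a component of the set of points moved by $G$. Put $\tau(g)=\log_2g'(a^+)$. Then $\tau(G)=e\mathbb Z$ for some $e\ge1$. Moreover there is an increasing sequence $(z_j)_{j\in\mathbb Z}$, with limits $a$ and $b$, such that $g(z_j)=z_{j+\tau(g)/e}$ for all $g\in G$.*

*Proof.* Suppose $N\le\ker\tau$ has no global fixed point in $(a,b)$. Given $x\in(a,b)$, choose $g\in N$ moving $x$. It is the identity on some interval $(a,c)$. The infimum of $Nx$ is fixed by $N$, so it equals $a$, and some $h\in N$ has $h(x)<c$. Then $gh^{-1}g^{-1}h(x)=g(x)\ne x$. Thus $N'$ also has no global fixed point in $(a,b)$.

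By solvability, $\ker\tau$ must therefore fix some $z\in(a,b)$. Since $G$ moves $z$, we have $\tau(G)=e\mathbb Z\neq0$. Choose $t$ with $\tau(t)=e$, and put $z_j=t^jz$. The normal subgroup $\ker\tau$ fixes each $z_j$, which gives the formula. The sequence is strictly monotone and its limits are fixed by $G$, so they are $a$ and $b$. It is increasing because $t'(a^+)>1$. ∎

For $f\in\mathrm{PL}(I)$, a standard interval $J\subseteq I$, and $m\ge2$, define the *cell*
$$\mathcal C(f,J,m)=\{fp_J:p\in F(m)\}.$$
All its members agree with $f$ outside $J$ and map $J$ onto $f(J)$. The next lemma says that, after passing to smaller cells, we can avoid the graph of any prescribed increasing function.

**Lemma 6.** *For $m\ge2$ and $\varepsilon>0$ there is $M=M(m,\varepsilon)$ with the following property. Let $\mathcal C(f,J,M)$ be any cell and let $\varphi:J\to\mathbb R$ be increasing. Then, apart from a proportion at most $\varepsilon$, the cell is a disjoint union of cells $\mathcal C(f_1,J_1,m)$ with $J_1\subseteq J$ and $f_1(J_1)\cap\varphi(J_1)=\emptyset$.*

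*Proof.* Let $h:(000,001,01,1)\mapsto(0,10,110,111)$. This reduced diagram maps the leaf $A=[1/4,1/2]$ to the leaf $B=[3/4,7/8]$. Thus $\mathcal C(h,A,m)$ and $\mathcal C(h^{-1},B,m)$ are subsets of $F(m+3)$, each with $r_m$ elements.

The partition of $F(M)$ into $(m+3)$-cubes partitions $\mathcal C(f,J,M)$ into sets
$$\{\,g\,(p_1)_{D_1}\cdots(p_N)_{D_N}:p_j\in F(m+3)\,\},\qquad D_j\subseteq J.$$
Fix one such set. Let $A_j,B_j$ be the affine copies of $A,B$ in $D_j$, so $A_j$ lies strictly to the left of $B_j$. Since $g$ and $\varphi$ are increasing, at least one of
$$g(B_j)\cap\varphi(A_j),\qquad g(A_j)\cap\varphi(B_j)$$
is empty. Put $E_j=\mathcal C(h,A,m)$ if the first is empty, and $E_j=\mathcal C(h^{-1},B,m)$ otherwise.

Group the members by the first index $j$ with $p_j\in E_j$ and by the values of all the other coordinates. Each group is a cell of the required kind, with $J_1=A_j$ or $J_1=B_j$. The members with no such index form a proportion $(1-r_m/r_{m+3})^N$. By Lemma 2, the total leftover proportion tends to $0$ as $M\to\infty$, uniformly in $f$, $J$ and $\varphi$. ∎

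For a subgroup $K\le\mathrm{PL}(I)$, call $u\in\mathrm{PL}(I)$ *$(K,\delta)$-bad* if both of the following hold:

* $\langle K,u\rangle$ is solvable of derived length at most $\delta$;
* no homomorphism $\langle K,u\rangle\to\mathbb Z$ kills $K$ and sends $u$ to $1$.

**Proposition 7.** *For every $\delta\ge0$ and $\varepsilon>0$ there is $m$ such that, for every $I$ and every $K\le\mathrm{PL}(I)$, at most a proportion $\varepsilon$ of any cell $\mathcal C(f,J,m)$ is $(K,\delta)$-bad.*

*Proof.* For $\delta=0$ only the identity can be bad, so it suffices that $r_m\ge1/\varepsilon$.

Let $\delta\ge1$, and let $m_0$ work for $(\delta-1,\varepsilon/3)$. Put $m_1=M(m_0,\varepsilon/3)$ and $m=M(m_1,\varepsilon/3)$.

**First reduction.** Apply Lemma 6 with $\varphi=\mathrm{id}$. It suffices to bound by $2\varepsilon/3$ the bad proportion of a cell $\mathcal C(f,J,m_1)$ with $f(J)\cap J=\emptyset$. We may assume this cell has a bad member.

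Every member $u$ moves all points of $J$ and agrees with $f$ elsewhere. So the groups $\langle K,u\rangle$ all move the same set of points. Let $(a,b)$ be its component containing $J$, and define $\tau$ as in Lemma 5. Then $\tau(u)=\tau(f)$ for every member $u$.

If $\tau(K)=0$ and $\tau(f)\ne0$, the homomorphism $\tau/\tau(f)$ shows that no member is bad. So one of the following cases holds.

* *Case 1: $\tau(f)=0$.* Put $\varphi=\mathrm{id}$.
* *Case 2: $\tau(f)\ne0$, and $\tau(g)\ne0$ for some $g\in K$.* By Lemma 5, applied to a bad member, $g$ has no fixed point in $(a,b)$. Replace $g$ by a power with $g(J)\cap J=\emptyset$, and put $\varphi=g^{-1}fg|_J$.

Let $u$ be any bad member, and let $(z_j)$ be a sequence given by Lemma 5 for $\langle K,u\rangle$. Then
$$u(z_j)=\varphi(z_j)\qquad\text{whenever }z_j\in J.\tag{6}$$
In Case 1 this holds because $\tau(u)=0$. In Case 2 it holds because $\tau(u)=\tau(g^{-1}ug)$ and $u=f$ on $g(J)$.

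**Second reduction.** Apply Lemma 6 to this $\varphi$. It suffices to bound by $\varepsilon/3$ the bad proportion of a subcell $\mathcal C=\mathcal C(f_1,J_1,m_0)$ with $f_1(J_1)\cap\varphi(J_1)=\emptyset$. We may again assume that there is a bad member. Fix one, together with its sequence $(z_j)$ and its integer $e$.

By (6), no $z_j$ lies in $J_1$. Put $I_j=[z_j,z_{j+1}]$, indexed so that $J_1\subset I_0$. All members of $\mathcal C$ agree outside $J_1$. Hence, for **every** $u\in\mathcal C$, each $s\in\langle K,u\rangle$ maps $I_j$ onto $I_{j+\tau(s)/e}$.

**Passing to $I_0$.** Form the Schreier graph whose vertices are the $I_j$, using one letter for each element of $K$ and a separate letter for $u$. It is connected. Each edge carries the restriction of the corresponding homeomorphism, and each path carries the composite. Only the $u$-edge $\eta$ leaving $I_0$ carries a map that depends on the choice of $u\in\mathcal C$.

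There is a path $\gamma$ from $u(I_0)$ to $I_0$ that avoids $\eta$. In Case 1 take the empty path. In Case 2 apply $g$, then $u^{-1}$, then $g^{-1}$. The middle step reverses the $u$-edge leaving $g(I_0)\ne I_0$.

Let $c$ be the map carried by $\gamma$. Let $K_0\le\mathrm{PL}(I_0)$ be the group of maps carried by loops at $I_0$ that avoid $\eta$. Neither $c$ nor $K_0$ depends on $u$. The assignment
$$u\longmapsto\hat u=c\,u|_{I_0}$$
is a bijection from $\mathcal C$ onto the cell $\mathcal C(cf_1|_{I_0},J_1,m_0)$ in $\mathrm{PL}(I_0)$. By the choice of $m_0$, it remains to prove:

*If $u$ is $(K,\delta)$-bad, then $\hat u$ is $(K_0,\delta-1)$-bad.*

Put $G=\langle K,u\rangle$ and $Q=\langle K_0,\hat u\rangle$. Every element of $Q$ is the restriction of some $h\in G$ that preserves $I_0$. Then $\tau(h)=0$, so $h$ is the identity just to the right of $a$. Choose $t\in G$ moving $I_0$ into that region. The commutator $ht^{-1}h^{-1}t$ agrees with $h$ on $I_0$. Thus $Q$ lies in the image of the restriction map $G'\to\mathrm{PL}(I_0)$, and has derived length at most $\delta-1$.

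Suppose that $\psi:Q\to\mathbb Z$ kills $K_0$ and sends $\hat u$ to $1$. Up to backtracking, every loop at $I_0$ is a product of loops avoiding $\eta$ and of copies of "$\eta$ followed by $\gamma$" or its reverse. So the map it carries lies in $Q$, and $\psi$ of that map is the signed number of crossings of $\eta$. By connectedness, any loop at any vertex that carries the identity has signed crossing number zero.

Let $w$ be a word in $K$ and $u^{\pm1}$ that is trivial in $G$. Read $w$ from every vertex $I_j$, and add the signed crossing numbers. The total is zero. On the other hand, each occurrence of $u^{\pm1}$ in $w$ crosses $\eta$ for exactly one starting vertex. So the total is the exponent sum of $u$ in $w$.

The exponent sum of $u$ therefore defines a homomorphism $G\to\mathbb Z$ that kills $K$ and sends $u$ to $1$. This contradicts the badness of $u$. ∎

**Proof of Theorem B(2).** Fix $\varepsilon>0$ and take $m$ from Proposition 7. Fix $i$, condition on $|f_i|$ and on all the other entries, and put $K_i=\langle f_j:j\ne i\rangle$.

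Every $m$-cube of positive dimension is a disjoint union of cells $\mathcal C(f,J,m)$, obtained by fixing all contents but the first. Since $|f_i|\to\infty$ in probability, Lemma 2 and Proposition 7 show that $f_i$ is $(K_i,\delta)$-bad with probability at most $\varepsilon+o(1)$.

As $\varepsilon$ is arbitrary, with probability tending to $1$ no $f_i$ is $(K_i,\delta)$-bad. On this event, if $H=\langle f_1,\dots,f_k\rangle$ has derived length at most $\delta$, there is a homomorphism $H\to\mathbb Z^k$ taking the $f_i$ to the standard basis. Hence $H_{\rm ab}\cong\mathbb Z^k$. ∎

## 6. Generic freeness in $T$ and $V$

A $V$-diagram consists of two rooted binary trees and a bijection between their leaves. It acts on $\{0,1\}^{\mathbb N}$ by replacing a prefix $u$ with $v$, for each pair of matched leaves $u\to v$. It is a $T$-diagram if the bijection preserves cyclic order. It is reduced if it contains no two pairs of the form $u0\to v0$, $u1\to v1$. In this section $N$ denotes the number of leaves, which is the size plus one.

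Fix $D$ with $2^D>4k$. Call a $k$-tuple of diagrams a *ping-pong tuple* if there are sets $A_1,B_1,\dots,A_k,B_k\subseteq\{0,1\}^D$ such that:

1. the sets are pairwise disjoint, and each has at most two elements;
2. for each pair $u\to v$ of the $i$th diagram, $u$ has a prefix in $A_i$ or $v$ has a prefix in $B_i$.

Identify these sets with the corresponding unions of cylinders. Then $f_i$ maps the complement of $A_i$ into $B_i$, and $f_i^{-1}$ maps the complement of $B_i$ into $A_i$. Some point lies outside all $2k$ sets, and every nonempty reduced word in the $f_i$ moves it into one of them. So a ping-pong tuple freely generates a free group.

### Randomly rooted triangulations

A triangulation of an $N$-gon with numbered sides is dual to a plane tree whose leaves are the sides and whose other vertices have degree three. An *ear* is a pair of leaves with a common neighbour. An edge is *inner* if it meets no leaf. Placing a root in the middle of an oriented edge, with the initial half on the left, gives a rooted binary tree.

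Call a random diagram *admissible* if it is produced as follows.

* Choose random triangulations $P,Q$ of the $N$-gon and a random bijection between their sides. These may be dependent. We require only that the probability of each value of $P$ depend on its number of ears alone, and likewise for $Q$.
* Root the two dual trees at independent uniform oriented edges, chosen either among all edges or among all inner edges.

**Lemma 8.** *For $k$ independent admissible diagrams whose sizes tend to infinity, the upper limit of the probability of not being a ping-pong tuple is $O_k(2^{-D})$.*

*Proof.* Fix $L\ge3$. Call a vertex *heavy* if it has depth $D$ and more than $L$ leaves below it. Let $A_i$ and $B_i$ be the sets of heavy vertices in the domain and range trees of the $i$th diagram. We use repeatedly that a random root lies within distance $s$ of a given vertex with probability $O(2^s/N)$.

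*Condition 2.* A leaf with no heavy prefix has depth at most $D+L$. The domain tree has at most $2^{D+L}$ such leaves. The range root is chosen independently, so condition 2 fails with probability $O(4^{D+L}/N)=o(1)$.

*Sizes of the sets.* If a tree has three heavy vertices, their median is within distance $D$ of the root, and each of its three branches contains more than $L$ leaves. At most $N/L$ vertices have the latter property. To see this, consider the subtree formed by the edges with more than $L$ leaves on each side. Its endpoints cut off disjoint sets of more than $L$ leaves, and it has fewer branch vertices than endpoints. So three heavy vertices occur with probability $O(2^D/L)$.

*Disjointness.* For a rooted tree, let $A^\circ$ be its set of heavy vertices if there are at most two, and the empty set otherwise. Put $\alpha_P(w)=\Pr(w\in A^\circ\mid P)$. Then $\mathbb E\sum_w\alpha_P(w)^2$ is the expected size of the intersection of the sets $A^\circ$ for two independent rootings of the same $P$.

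Relabel the leaves of $P$ uniformly at random and forget the original numbering. Every leaf-labelled plane tree arises in exactly $N$ ways, and its number of ears does not depend on its plane structure. Hence, given the underlying labelled tree, the cyclic orders at the vertices of degree three are independent and uniform.

Condition on this underlying tree and on the two unoriented root edges. These data determine which vertices are heavy. The binary address of a heavy vertex is uniform in $\{0,1\}^D$. It depends only on the orientation of the root edge and the cyclic orders along the path from the root. With probability $1-o(1)$ the two roots are more than $2D$ apart, and then addresses measured from different roots are independent. Therefore
$$\mathbb E\sum_w\alpha_P(w)^2\le4\cdot2^{-D}+o(1).$$

Given all $2k$ triangulations, the $2k$ sets $A^\circ$ are independent. By Cauchy–Schwarz, the sets belonging to any two of the triangulations, $P$ and $P'$, meet with probability at most
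$$\mathbb E\sum_w\alpha_P(w)\alpha_{P'}(w)\le4\cdot2^{-D}+o(1).$$
Taking $L=4^D$ proves the lemma, with the heavy sets as witnesses. ∎

### Proof of Theorem C

In each case we show that the upper limit of the probability of not being a ping-pong tuple is $O_k(2^{-D})$. Since $D$ is arbitrary, this suffices.

**All diagrams.** A uniform $V$-diagram is admissible: take $P$, $Q$ and the bijection independent and uniform, and allow all root edges. For a uniform $T$-diagram use the identity bijection instead. Each $T$-diagram then arises in exactly $N$ ways, one for each cyclic numbering of its leaves. Lemma 8 applies in both cases.

**Reduced $V$-diagrams.** Each tree has at most $N/2$ pairs of sibling leaves. So a uniform $V$-diagram is unreduced with probability at most
$$\frac{(N/2)^2}{N(N-1)}\le\frac12.$$
Conditioning all $k$ diagrams to be reduced multiplies the failure probability by at most $2^k$.

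**Reduced $T$-diagrams.** Let $\mathcal D_N$ be the set of reduced $T$-diagrams with $N\ge8$ leaves and no leaf of depth one. They arise from pairs $(P,Q)$ with no common ear, using the identity bijection and inner root edges. If $s_N$ is the number of such pairs, then
$$|\mathcal D_N|=4(N-3)^2s_N/N.$$

Suppose $P$ has $e$ ears. Cutting off $j$ specified ears leaves an $(N-j)$-gon. By inclusion–exclusion, the number of possible $Q$ is
$$\sum_{j=0}^e(-1)^j\binom ej\mathrm{Cat}_{N-j-2},$$
where $\mathrm{Cat}$ denotes the Catalan numbers. This depends only on $e$. So the uniform distribution on $\mathcal D_N$ is admissible.

Next we claim that
$$r_{N-6}\le s_N\le r_{N-2}.\tag{7}$$
Deleting leaf number $1$ and rooting at its neighbour identifies pairs of triangulations with $F$-diagrams of size $N-2$. A pair with no common ear gives a reduced diagram, which proves the upper bound. Conversely, a common ear of a reduced $F$-diagram must consist of the deleted leaf and the first or last leaf. Inserting $x_0$ at the first and last leaves therefore injects $F(N-6)$ into the set of pairs with no common ear. This proves (7).

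By (1) and (7), $|\mathcal D_{N+2}|$ and $|\mathcal D_{N+4}|$ are $O(|\mathcal D_N|)$.

Given any reduced $T$-diagram with $N$ leaves, insert $x_0$ at each pair of matched leaves of which at least one has depth one. This defines a map into $\mathcal D_N\cup\mathcal D_{N+2}\cup\mathcal D_{N+4}$. Its fibres have bounded size, because insertions occur only at children of the two roots.

Suppose the heavy sets of a modified tuple satisfy conditions 1 and 2. An inserted subtree has only three leaves, so it contains no heavy vertex. Hence the same sets satisfy conditions 1 and 2 for the original tuple. There are at least $|\mathcal D_N|$ reduced $T$-diagrams with $N$ leaves. The bound from Lemma 8 therefore transfers to reduced $T$-diagrams, at the cost of a factor depending only on $k$.

**The max model.** It remains to check that $\min|f_i|\to\infty$ in probability, which is trivial for $k=1$. Let $t_n$ and $b_n$ count the elements of size exactly $n$ and at most $n$. There are at least $t_nb_n^{k-1}$ tuples of maximum size $n$. For fixed $m<n$, at most $k^2t_nb_mb_n^{k-2}$ of them have an entry of size at most $m$. The ratio tends to zero. Conditioning on the sizes completes the proof. ∎

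## References

[A] M. Abért, *Group laws and free subgroups in topological groups*, Bull. London Math. Soc. 37 (2005), 525–534.

[B] C. Bleak, *A geometric classification of some solvable groups of homeomorphisms*, J. London Math. Soc. 78 (2008), 352–372.

[BS] M. G. Brin and C. C. Squier, *Groups of piecewise linear homeomorphisms of the real line*, Invent. Math. 79 (1985), 485–498.

[CERT] S. Cleary, M. Elder, A. Rechnitzer and J. Taback, *Random subgroups of Thompson's group $F$*, Groups Geom. Dyn. 4 (2010), 91–126; arXiv:0711.1343.

[CF] S. Cleary and A. Fossas Tenas, *Elements with north-south dynamics and free subgroups have positive density in Thompson's groups $T$ and $V$*, Münster J. Math. 14 (2021), 485–496; arXiv:2006.03115.

[CFP] J. W. Cannon, W. J. Floyd and W. R. Parry, *Introductory notes on Richard Thompson's groups*, Enseign. Math. 42 (1996), 215–256.

[G] G. Golan Polak, *Random generation of Thompson group $F$*, J. Algebra 593 (2022); arXiv:2011.11862.

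[K] H. Kesten, *On the number of self-avoiding walks*, J. Math. Phys. 4 (1963), 960–969.
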